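\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.5cm,centering]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

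\title[A short proof of the barrier nonsubordinacy theorem]{A short proof of the barrier nonsubordinacy theorem for block Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Block Jacobi matrix, subordinacy, absolutely continuous spectrum, Weyl function}
\subjclass[2020]{Primary 47B36}

\begin{document}

\begin{abstract}
Moszy\'nski and \'Swiderski showed that a barrier controls the matrix Weyl function of a block Jacobi operator, and that barrier nonsubordinacy forces absolute continuity. We derive both results from one matrix inequality. Its proof takes less than a page, and its constants do not depend on the size of the blocks. The same method shows that ordinary nonsubordinacy, with no barrier, already gives absolute continuity and an invertible density.
\end{abstract}

\maketitle

\section{Introduction}

Let $A_n$ be invertible and $B_n$ Hermitian complex $d\times d$ matrices, $n\in\NN_0=\{0,1,\ldots\}$. They form the \emph{block Jacobi matrix}
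\[
\calJ=\begin{pmatrix}
B_0&A_0&&\\
A_0^*&B_1&A_1&\\
&A_1^*&B_2&\ddots\\
&&\ddots&\ddots
\end{pmatrix}.
\]
Let $J$ be the operator given by $\calJ$ in $\ell^2=\ell^2(\NN_0,\CC^d)$ on the domain $\{u\in\ell^2:\calJ u\in\ell^2\}$. \emph{Throughout the paper $J$ is assumed to be self-adjoint.} It may be unbounded. Write $E$ for its spectral resolution, and $\delta_n(v)$ for the sequence with $v$ in position $n$ and zeros elsewhere. The \emph{spectral matrix measure} $M$ and the \emph{matrix Weyl function} $W$ are defined by
\[
M(\omega)v=\big(E(\omega)\delta_0(v)\big)_0,\qquad
W(z)v=\big((J-z)^{-1}\delta_0(v)\big)_0,\qquad v\in\CC^d,
\]
for Borel sets $\omega\subset\RR$ and non-real $z$. For the role of these objects in the matrix moment problem and in the theory of matrix orthogonal polynomials, see \cite{Ber,DPS}.

When $d=1$, the type of $M$ can be read from the relative growth of solutions of the eigenvalue equation. This is the subordinacy theory of Gilbert--Pearson \cite{GP} and Khan--Pearson \cite{KP}, made quantitative by Jitomirskaya--Last \cite{JL}. Short treatments of parts of the scalar theory can be found in \cite{Sim96,SST}. Less is known for $d>1$. Oliveira--Carvalho \cite{OC} proved a block version of the Jitomirskaya--Last inequality, and Wang--Xu--Zhou \cite{WXZ} studied subordinacy for long-range operators and on strips. Berm\'udez-C\'ardenas--Sadel--Taarabt \cite{BST} obtained invertible densities from bounds on transfer matrices. Our subject is the criterion of Moszy\'nski--\'Swiderski \cite{MS}, which we now recall.

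For $\la\in\RR$, a \emph{solution} is a sequence $(U_n)_{n\ge-1}$ of vectors in $\CC^d$, or of $d\times d$ matrices, such that
\[
A_{n-1}^*U_{n-1}+B_nU_n+A_nU_{n+1}=\la U_n,\qquad n\ge0,
\]
where $A_{-1}=-\Id$. The choice of this sign has no effect on Definition~\ref{def}. Using the Euclidean norm for vectors and the operator norm for matrices, we set
\[
\norm{U}_t^2=\sum_{k=0}^{\lfloor t\rfloor}\norm{U_k}^2+(t-\lfloor t\rfloor)\norm{U_{\lfloor t\rfloor+1}}^2,\qquad t\ge1.
\]

\begin{definition}[{\cite[Definitions 1.1 and 1.2]{MS}}]\label{def}
The operator $J$ is \emph{nonsubordinate at $\la$} if $\liminf_{n\to\infty}\norm{U}_n/\norm{V}_n<\infty$ for all non-zero matrix solutions $U,V$.

A \emph{barrier} on $G\subset\RR$ is a function $\bb:G\times[1,\infty)\to[1,\infty)$ such that
\[
\norm{U}_t^2\le\bb(\la,t)\norm{V}_t^2
\]
whenever $\la\in G$, $t\ge1$, and $U,V$ are matrix solutions for $\la$ with
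$\norm{U_{-1}}^2+\norm{U_0}^2=\norm{V_{-1}}^2+\norm{V_0}^2=1$. Put
\[
\beta(\la)=\liminf_{t\to\infty}\bb(\la,t).
\]
Then $J$ is \emph{$\bb$-nonsubordinate on $G$} if $\beta$ is finite on $G$, and \emph{uniformly} so if $\beta$ is bounded on $G$.
\end{definition}

Let $L$ be the set of $\la\in\RR$ at which $W(\la+i0)=\lim_{\eps\to0^+}W(\la+i\eps)$ exists. Its complement has Lebesgue measure zero. On $L$ put $D(\la)=\pi^{-1}\Im W(\la+i0)$, where $\Im W=(W-W^*)/(2i)$.

\begin{theorem}[{\cite[Theorems 1.3 and 3.9]{MS}}]\label{thm:MS}
Let $\bb$ be a barrier on a Borel set $G$, and let $J$ be $\bb$-nonsubordinate on $G$. Then:
\begin{enumerate}[label=(\alph*)]
\item on $G$ the measure $M$ is absolutely continuous, with density $D$;
\item for each $\la\in G\cap L$ the matrix $D(\la)$ is invertible, and in fact
\[
\frac{1}{8\pi\beta(\la)}\,\Id\le D(\la)\le\frac{8\beta(\la)}{\pi}\,\Id;
\]
\item $\Ran E(G)$ lies in the absolutely continuous subspace of $J$, and $\sigma_{\mathrm{ac}}(J)$ contains the essential closure\footnote{The set of points all of whose neighbourhoods meet $G$ in positive Lebesgue measure.} of $G$.
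\end{enumerate}
In particular, in the uniform case $c_1\Id\le D\le c_2\Id$ on $G\cap L$ for some constants $c_1,c_2>0$.
\end{theorem}

In \cite{MS} this is deduced from the main result of that paper, a pair of estimates for $W$ \cite[Theorem 3.8]{MS}. The only earlier proof known to us is the original one. It sets up a Volterra equation for the matrix Weyl solution at a complex energy and estimates the Volterra operator. It then bounds $\norm{W}$ by means of traces and a scalar quadratic inequality, and bounds $\Im W$ from below by a second argument. Along the way it quotes the boundary theory of matrix Herglotz functions \cite{GT} and several results of the companion paper \cite{MSW}: the construction of the Weyl solution, the solution formula for the inhomogeneous equation, the properties of the Jitomirskaya--Last length function, and the passage from $W$ to the spectrum of $J$.

We need none of these quoted results. Both estimates for $W$, without the factor $d$ that occurs in \cite{MS}, are contained in the single inequality
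\begin{equation}\label{eq:intro}
\Id+W^*W\le 8\bb\,\Im W
\end{equation}
of Theorem~\ref{thm:ball}. It comes from an elementary estimate at the real energy $\la$, valid for every vector in $\Dom(J)$ (Lemma~\ref{lem:key}), which we prove by pairing with one finitely supported sequence. Apart from the spectral theorem, the only result quoted in the proof of Theorem~\ref{thm:MS} is the classical description of boundary values of a scalar Cauchy transform.

Several ingredients are borrowed. Lemma~\ref{lem:key} is a form of the variation of constants estimate on which \cite{GP,KP,JL,MS} all rest, and the relation \eqref{eq:eps} between $\eps$ and $t$ is that of \cite{JL}. Testing the barrier on a vector solution is taken from the proof of the lower bound for $\Im W$ in \cite{MS}. That proof discards the term which produces $W^*W$ in \eqref{eq:intro}. Keeping it makes the separate argument for $\norm{W}$ unnecessary.

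Lemma~\ref{lem:key} can be applied to spectral projections as well as to resolvents. This leads to a stronger statement, which seems to be new: the qualitative conclusions of Theorem~\ref{thm:MS} hold as soon as $J$ is nonsubordinate at each point of $G$. In \cite{MS,MSW} this hypothesis was shown to exclude $\ell^2$ solutions and to place $G$ in $\sigma(J)\setminus\sigma_{\mathrm p}(J)$.

Section~\ref{sec:pre} contains the preliminaries, and Section~\ref{sec:main} proves the two theorems of \cite{MS}. The remaining sections are not used in that proof. Section~\ref{sec:free} removes the barrier, and Section~\ref{sec:ex} shows that doing so covers new operators.

\section{Preliminaries}\label{sec:pre}

\subsection{Solutions and the scale $\eps_t$}
Fix $\la\in\RR$. Let $P$ and $Q$ be the matrix solutions with $(P_{-1},P_0)=(0,\Id)$ and $(Q_{-1},Q_0)=(\Id,0)$. When $\calJ$ is applied to a solution, the term with index $-1$ is left out. Thus every solution $U$ satisfies
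\begin{equation}\label{eq:sol}
U=QU_{-1}+PU_0,\qquad(\calJ-\la)U=\delta_0(U_{-1}).
\end{equation}
Appending $d-1$ zero columns turns a vector solution into a matrix solution and preserves the norm of each term. Hence the conditions of Definition~\ref{def} apply to vector solutions too. Since $P_0=\Id$ and $Q_1=A_0^{-1}$, we may define
\begin{equation}\label{eq:eps}
\eps_t=\frac{1}{2\norm{P}_t\norm{Q}_t},\qquad t\ge1.
\end{equation}

\begin{lemma}\label{lem:eps}
We have $\eps_t\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Otherwise $P$ and $Q$ are both square summable. By \eqref{eq:sol}, $Pv,Qv\in\Dom(J)$ for every $v\in\CC^d$, and
$\norm{v}^2=\sprod{(J-\la)Qv}{Pv}=\sprod{Qv}{(J-\la)Pv}=0$, which is absurd.
\end{proof}

\subsection{Boundary values of the Weyl function}
For $v\in\CC^d$ let $\mu_v=\sprod{M(\cdot)v}{v}=\norm{E(\cdot)\delta_0(v)}_{\ell^2}^2$. For $z=\la+i\eps$ with $\eps>0$, the spectral theorem gives
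\begin{equation}\label{eq:ImW}
\sprod{W(z)v}{v}=\int_\RR\frac{d\mu_v(x)}{x-z},\qquad
\sprod{\Im W(z)v}{v}=\eps\,\norm{(J-z)^{-1}\delta_0(v)}_{\ell^2}^2.
\end{equation}

\begin{fact}[{Fatou, de la Vall\'ee Poussin; see \cite[Chapter 11]{SimTI}}]\label{fact}
Let $\mu$ be a finite positive Borel measure on $\RR$ and $F(z)=\int(x-z)^{-1}d\mu(x)$. A finite limit $F(\la+i0)$ exists for Lebesgue almost every $\la$, and $\pi^{-1}\Im F(\la+i0)$ is a density of $\mu_{\mathrm{ac}}$. For $\mu_{\mathrm{sing}}$-almost every $\la$ one has $\Im F(\la+i\eps)\to\infty$ as $\eps\to0^+$.
\end{fact}

Applying this to the measures $\mu_v$ and polarizing, we see that $\RR\setminus L$ is a null set and that $D$ is a density of the absolutely continuous part of $M$.

\section{One inequality for the matrix Weyl function}\label{sec:main}

\subsection{The inequality and its spectral consequences}

\begin{theorem}\label{thm:ball}
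Let $\bb$ be a barrier on $G\subset\RR$, let $\la\in G$ and $t\ge1$. Write $b=\bb(\la,t)$ and $W=W(\la+i\eps_t)$. Then
\begin{equation}\label{eq:ball}
\Id+W^*W\le8b\,\Im W,\qquad\text{that is,}\qquad\norm{W-4ib\,\Id}\le\sqrt{16b^2-1}.
\end{equation}
Consequently, with $r_\pm=4b\pm\sqrt{16b^2-1}$,
\begin{equation}\label{eq:bounds}
\frac1{8b}\,\Id\le\Im W\le8b\,\Id,\qquad r_-\le\norm{W}\le r_+.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.8]{MS}. There the length $t=\ell_\la(\eps)$ is defined by the equation $\eps=\eps_t$. The assertion is that, if $t\ge1$, then $\Im W\ge(8b)^{-1}\Id$ and $s_-\le\norm{W}\le s_+$, where $s_\pm=4db\pm\sqrt{(4db)^2-1}$. Clearly $r_+\le s_+$, and so $r_-=1/r_+\ge1/s_+=s_-$.
\end{remark}

We first deduce the spectral statement, and prove Theorem~\ref{thm:ball} afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:MS}]
Given $\la\in G$, choose $t_k\to\infty$ with $b_k=\bb(\la,t_k)\to\beta(\la)<\infty$. Then $\eps_{t_k}\to0$ by Lemma~\ref{lem:eps}, and
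\[
(8b_k)^{-1}\Id\le\Im W(\la+i\eps_{t_k})\le8b_k\Id.
\]
For $\la\in L$ we let $k\to\infty$ and obtain (b). The upper bound also shows that there is no $\la\in G$ at which $\sprod{\Im W(\la+i\eps)v}{v}$ tends to infinity. By Fact~\ref{fact}, no $\mu_v$ has a singular part on $G$, which gives (a).

Now let $N\subset G$ be a Borel set of Lebesgue measure zero. By (a), $E(N)\delta_0(v)=0$ for all $v$. The projection $E(N)$ commutes with $J$, and
\[
\delta_{n+1}(A_n^*v)=J\delta_n(v)-\delta_n(B_nv)-\delta_{n-1}(A_{n-1}v),\qquad\text{where }\delta_{-1}=0.
\]
By induction $E(N)$ annihilates every $\delta_n(v)$, so $E(N)=0$. This is the first part of (c). If an open interval $\Delta$ meets $G$ in positive measure, then $E(\Delta\cap G)\ne0$ by (a) and (b). Hence $\Delta$ meets the closed set $\sigma_{\mathrm{ac}}(J)$, and the second part follows.
\end{proof}

\subsection{The proof of the inequality}

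\begin{lemma}\label{lem:key}
Let $\la\in\RR$, $u\in\Dom(J)$, $v\in\CC^d$, and write $(J-\la)u=\delta_0(v)+g$. Then
\[
\norm{Qv+Pu_0}_t\le\norm{u}_{\ell^2}+\eps_t^{-1}\norm{g}_{\ell^2},\qquad t\ge1.
\]
\end{lemma}

\begin{proof}
Fix $n\ge1$, and let $Y$ be the matrix solution with $A_{n-1}^*Y_{n-1}=\Id$ and $Y_n=0$. The matrix $\calJ-\la$ sends the finitely supported sequence $(Y_0,\ldots,Y_{n-1},0,0,\ldots)$ to $\delta_0(Y_{-1})+\delta_n(\Id)$. Since $\calJ-\la$ is Hermitian, every sequence $f$ of vectors or matrices satisfies
\begin{equation}\label{eq:pair}
Y_{-1}^*f_0+f_n=\sum_{k=0}^{n-1}Y_k^*\big((\calJ-\la)f\big)_k.
\end{equation}
By \eqref{eq:sol}, the choices $f=P$ and $f=Q$ give $Y_{-1}^*=-P_n$ and $Y_0^*=Q_n$, so that
\begin{equation}\label{eq:Y}
Y=PQ_n^*-QP_n^*.
\end{equation}
The choice $f=u$ now gives $u_n-Q_nv-P_nu_0=\sum_{k=0}^{n-1}Y_k^*g_k$. If $n\le t+1$, the Cauchy--Schwarz inequality yields
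\[
\norm{u_n-Q_nv-P_nu_0}\le\norm{Y}_t\norm{g}_{\ell^2}
\le\big(\norm{P}_t\norm{Q_n}+\norm{Q}_t\norm{P_n}\big)\norm{g}_{\ell^2}.
\]
For $n=0$ the left-hand side vanishes. Taking the seminorm $\norm{\cdot}_t$ in the variable $n$, we conclude that
\[
\norm{u-Qv-Pu_0}_t\le2\norm{P}_t\norm{Q}_t\norm{g}_{\ell^2}=\eps_t^{-1}\norm{g}_{\ell^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Let $v\in\CC^d$ and $u=(J-\la-i\eps_t)^{-1}\delta_0(v)$. Then $u_0=Wv$ and $g=i\eps_tu$, so Lemma~\ref{lem:key} and \eqref{eq:ImW} give
\begin{equation}\label{eq:upper}
\eps_t\norm{Qv+PWv}_t^2\le4\eps_t\norm{u}_{\ell^2}^2=4\sprod{(\Im W)v}{v}.
\end{equation}
The solution $Qv+PWv$ has initial data $(v,Wv)$. The barrier compares it with both $P$ and $Q$:
\[
b\,\norm{Qv+PWv}_t^2\ge\big(\norm{v}^2+\norm{Wv}^2\big)\max\big\{\norm{P}_t^2,\norm{Q}_t^2\big\}
\ge\frac{\norm{v}^2+\norm{Wv}^2}{2\eps_t}.
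\]
Hence $\norm{v}^2+\norm{Wv}^2\le8b\sprod{(\Im W)v}{v}$, which is the first form of \eqref{eq:ball}. The second is equivalent to it, because
\[
(W-4ib\,\Id)^*(W-4ib\,\Id)=W^*W-8b\,\Im W+16b^2\Id.
\]
The first form gives the lower bound for $\Im W$ in \eqref{eq:bounds}. The second gives the bounds for $\norm{W}$, and $\norm{\Im W}\le r_+\le8b$.
\end{proof}

\section{Nonsubordinacy alone as a sufficient condition}\label{sec:free}

The barrier entered the proof once, to compare a solution whose initial data depend on $t$ with $P$ and $Q$. When these data converge, a comparison of two fixed solutions is enough.

\begin{theorem}\label{thm:free}
Suppose that $J$ is nonsubordinate at every point of a Borel set $G$. Then assertions (a) and (c) of Theorem~\ref{thm:MS} hold, and $D(\la)$ is invertible for each $\la\in G\cap L$.
\end{theorem}

For $d=1$ this is part of the Khan--Pearson theorem \cite{KP}. In the block case we use the solution $Q+iP$, a combination familiar from the theory of de Branges spaces, because it dominates both $P$ and $Q$.

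\begin{lemma}\label{lem:dom}
Let $J$ be nonsubordinate at $\la$. If $q_n\to q$ and $p_n\to p$ in $\CC^d$, and $\eps_n\norm{Qq_n+Pp_n}_n^2\to0$, then $q=p=0$.
\end{lemma}

\begin{proof}
Since $Y_n=0$ in \eqref{eq:Y}, we have the well-known identity $P_nQ_n^*=Q_nP_n^*$, which is trivially true for $n=0$ too. Thus $Z=Q+iP$ satisfies $Z_nZ_n^*=Q_nQ_n^*+P_nP_n^*$. It follows that $\norm{P}_n\le\norm{Z}_n$ and $\norm{Q}_n\le\norm{Z}_n$, and hence $1\le2\eps_n\norm{Z}_n^2$. Therefore
\[
\frac{\norm{Qq+Pp}_n}{\norm{Z}_n}\le\sqrt{2\eps_n}\,\norm{Qq_n+Pp_n}_n+\norm{q-q_n}+\norm{p-p_n}\longrightarrow0.
\]
By nonsubordinacy, $Qq+Pp$ is the zero solution.
\end{proof}

To exclude a singular part we produce a subordinate solution from a Radon--Nikodym derivative of $M$; compare the work of Levi \cite{Levi} on star-like graphs.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $\la\in G\cap L$ and $D(\la)v=0$. Inequality \eqref{eq:upper} was proved without a barrier. It shows that Lemma~\ref{lem:dom} applies to $q_n=v$ and $p_n=W(\la+i\eps_n)v$. Hence $v=0$, and $D(\la)$ is invertible.

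Next fix $v\ne0$. The vector measure $M(\cdot)v$ is absolutely continuous with respect to $\mu_v$, because $\norm{M(\omega)v}^2\le\mu_v(\omega)$. Put $\Delta_r=(\la-r,\la+r)$. By the differentiation theorems for measures (see \cite[Theorem 7.15]{Rudin} and \cite[Chapter 2]{Mattila}), for $(\mu_v)_{\mathrm{sing}}$-almost every $\la$ we have, as $r\to0^+$,
\[
\frac{\mu_v(\Delta_r)}{r}\to\infty\qquad\text{and}\qquad p(r):=\frac{M(\Delta_r)v}{\mu_v(\Delta_r)}\to p
\]
for some $p\in\CC^d$. Here $\sprod{p}{v}=1$, so $p\ne0$. For such $\la$ take $u=E(\Delta_{\eps_n})\delta_0(v)$. Then
\[
u_0=M(\Delta_{\eps_n})v,\qquad\norm{u}_{\ell^2}^2=\mu_v(\Delta_{\eps_n}),\qquad\norm{(J-\la)u}_{\ell^2}\le\eps_n\norm{u}_{\ell^2}.
\]
Lemma~\ref{lem:key}, with $0$ in place of $v$, gives $\norm{Pu_0}_n\le2\norm{u}_{\ell^2}$. In other words,
\[
\eps_n\norm{P\,p(\eps_n)}_n^2\le\frac{4\eps_n}{\mu_v(\Delta_{\eps_n})}\longrightarrow0.
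\]
By Lemma~\ref{lem:dom}, $\la\notin G$. Thus $(\mu_v)_{\mathrm{sing}}(G)=0$, which proves (a). Assertion (c) follows from (a) and the invertibility of $D$ exactly as before.
\end{proof}

\section{An example}\label{sec:ex}

Theorem~\ref{thm:free} applies to the following operator with $G=\RR$, whereas Theorem~\ref{thm:MS} applies on no non-empty set.

\begin{example}
Let $d=3$, $B_n=0$ and $A_n=\diag\big(a_1(n+3),a_2(n+3),a_3(n+3)\big)$, where
\[
a_j(x)=\sqrt{x}\,\exp\big(s\cos(s+2\pi j/3)\big),\qquad s=\log\log x.
\]
Since $\sum\norm{A_n}^{-1}=\infty$, the operator $J$ is self-adjoint by Carleman's criterion \cite[Theorem VII.2.9]{Ber}.

Fix $j$ and put $\alpha_n=a_j(n+3)$. We have $(\log a_j)'\sim1/(2x)$ and $(\log a_j)''=O(x^{-2})$. Hence the sequences $1/\alpha_n\to0$ and $\alpha_{n+1}/\alpha_n\to1$ have bounded variation, and $\sum_{k\le t}1/\alpha_k\sim2t/a_j(t)$. We now use the standard method of Tur\'an determinants (see, e.g., \cite{Sw}). Let $\la\in\RR$, and let $y\ne0$ be a real solution of $\alpha_{n-1}y_{n-1}+\alpha_ny_{n+1}=\la y_n$. Then
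\begin{gather*}
S_n:=\alpha_ny_n^2-\la y_{n-1}y_n+\alpha_{n-1}y_{n-1}^2\sim\alpha_n(y_{n-1}^2+y_n^2),\\
\frac{S_{n+1}-S_n}{\alpha_n}=\Big(\frac{\alpha_{n+1}}{\alpha_n}-\frac{\alpha_n}{\alpha_{n-1}}\Big)y_{n+1}^2+\la\Big(\frac1{\alpha_{n-1}}-\frac1{\alpha_n}\Big)y_ny_{n+1}.
\end{gather*}
So $|1-S_n/S_{n+1}|$ is summable over large $n$, and $S_n$ has a positive limit. Therefore $\norm{y}_t^2\asymp t/a_j(t)$, where $\asymp$ means that the ratio stays between two positive constants for large $t$. Applying this to the real and imaginary parts of the entries of a matrix solution $U\ne0$, we get
\[
\norm{U}_t^2\asymp\max\big\{t/a_j(t):\text{the $j$th row of $U$ is not identically zero}\big\}.
\]
Each index $j$ minimizes $a_j(n)$ for infinitely many integers $n$, so $J$ is nonsubordinate at every $\la$. On the other hand, the largest and the smallest of the three cosines always differ by at least $1$, so $\max_ja_j(t)/\min_ja_j(t)\ge\log t$. Every barrier therefore satisfies $\bb(\la,t)\ge c(\la)\log t$ for large $t$, with $c(\la)>0$, and $\beta(\la)=\infty$.
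\end{example}

\end{document}
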